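\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Spectral Invariance with Optimal Loss]{Spectral Invariance of Conical Boundary Value Problems in Besov and Triebel--Lizorkin Spaces, with Optimal Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the algebra of classical pseudodifferential boundary value problems on a manifold with conical singularities is spectrally invariant in the full Besov and Triebel--Lizorkin scales, for operators of any class. It even suffices to have an inverse that loses less than $1/2$ of a derivative. If the interior symbol is invertible over the boundary, or if there is no boundary, any loss below $2/3$ is allowed. Both constants are optimal. The same hypotheses make the Fredholm property equivalent to ellipticity.
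\end{abstract}

\maketitle

\section{Introduction}

Schrohe and Schulze \cite{SS} embedded Kondratiev's boundary value problems \cite{Kon} in an algebra which extends Boutet de Monvel's calculus \cite{BdM} to manifolds with conical singularities. Lopes and Schrohe \cite[Theorem 61]{LS} proved its spectral invariance in the $L_p$-setting, following the work of Schrohe and Seiler \cite{SSe} on the case without boundary. They consider an operator of order $m$ and class $d=\max\{m,0\}$ which is invertible on a weighted Sobolev space with $1<p<\infty$ and integer smoothness $s\ge d$, and show that its inverse lies in the calculus. In Besov and Triebel--Lizorkin spaces, spectral invariance on $\R^n$ is due to Leopold and Schrohe \cite{LeS}, and Johnsen \cite{J} showed that elliptic problems on smooth bounded domains are Fredholm. For recent uses of the $L_2$-theory on cylindrical ends see \cite{KNW}.

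Our main result, Theorem \ref{thm:main}, improves the theorem of Lopes and Schrohe in two directions. First, the class $d\ge0$ is arbitrary, and invertibility may be assumed on any one of the weighted spaces of type $B^s_{p,q}$ or $F^s_{p,q}$ with $0<p,q\le\infty$ ($p<\infty$ for $F$) and real
\begin{equation}\label{eq:adm}
s>d+\max\Big\{\frac1p-1,\frac Np-N\Big\},
\end{equation}
where $N$ is the dimension. Below this bound an operator of exact class $d$ is not continuous \cite[Theorem 1.1]{J}. The range includes H\"older and Hardy spaces, and the spaces of weak solutions of the Dirichlet problem.

Secondly, the operator need not be assumed invertible. It suffices that it be injective and that one can solve for all data having $\delta$ more derivatives than the order requires, where $\delta<1/2$. If the interior symbol is invertible over the boundary, as for an elliptic equation with arbitrary boundary conditions, then $\delta<2/3$ suffices. In either case the inverse belongs to the calculus and loses no derivatives at all. Proposition \ref{prop:sharp} gives differential counterexamples for $\delta=1/2$ and $\delta=2/3$, respectively. Theorem \ref{thm:fred} is the corresponding Fredholm criterion.

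The number $1/2$ comes from H\"ormander's localization of subelliptic estimates \cite{H66}. For scalar operators the number $2/3$ is familiar from the theory of subellipticity \cite[Chapter 27]{H4} and of pseudospectra \cite{DSZ}. Dencker \cite{D} obtained related estimates for systems of principal type. Here we have to treat arbitrary systems, for which no bracket condition is available. We reduce them by a Grushin problem \cite{SZ} to a matrix of linear forms in position and momentum. Such a matrix is odd under reflection in the origin, and a trace computation shows that it has no good two-sided inverse. The trace in question is the known supertrace of the Weyl algebra \cite{Gro,PU}. A related obstruction is the failure of hypoellipticity for horizontal Dirac operators \cite{Has}. Translation toward the tip is used as in \cite{SSe,LS}. From the existing theory of the cone algebra we need only the case $p=2$.

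\section{Boutet de Monvel's algebra on the half-space}

Let $N\ge2$, $\R^N_+=\{x=(x',x_N);\,x_N>0\}$ and
\[
\bB^s_{p,q}=B^s_{p,q}(\R^N_+)\oplus B^{s-1/p}_{p,q}(\R^{N-1}),\qquad
\mathbf F^s_{p,q}=F^s_{p,q}(\R^N_+)\oplus B^{s-1/p}_{p,p}(\R^{N-1}).
\]
Here $0<p,q\le\infty$, with $p<\infty$ for $\mathbf F$. All functions may be vector-valued. The letter $\bA$ stands for $\bB$ or $\mathbf F$. We abbreviate $B^s_p=B^s_{p,p}$, $\bB^s_p=\bB^s_{p,p}$ and $\bH^s=\bB^s_2$, and denote by $\cS$ the space of pairs of Schwartz functions. For the standard properties of these spaces see \cite{T}. We call $(s,p)$ \emph{$d$-admissible} if \eqref{eq:adm} holds. We write $\varphi\prec\psi$ if $\psi=1$ near $\supp\varphi$.

Let $\mathcal B^{m,d}$ be the space of Boutet de Monvel operators
$\left(\begin{smallmatrix}P_++G&K\\T&S\end{smallmatrix}\right)$
of order $m\in\mathbb Z$ and class $d$, with classical symbols estimated uniformly in $x$; see \cite[Section 2]{LS}. The interior and boundary principal symbols are $\sigma_\psi$ and $\sigma_\partial$. Operators of order $-\infty$ are called regularizing. We call $\binom KS$ a \emph{column} and $(T\ \ S)$ a \emph{row}. The following facts are taken from \cite{BdM,G90,G96,J}; for item 2) see in particular \cite[Theorem 1.1 and Section 4]{J}.

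\begin{thm}\label{thm:bdm}
{\rm1)} $\mathcal B^{m,d}\mathcal B^{m',d'}\subset\mathcal B^{m+m',\max\{m'+d,d'\}}$ for $d,d'\ge0$, and both principal symbols are multiplicative. If both vanish, the order drops by one. The operators preserve $\cS$, and they become regularizing when placed between cut-off functions whose supports have positive distance.

{\rm2)} For $d$-admissible $(s,p)$, $\mathcal B^{m,d}$ embeds continuously in the space of bounded operators $\bA^s_{p,q}\to\bA^{s-m}_{p,q}$. An operator of the calculus has class $d$ if and only if it is continuous from $\bH^d$ to distributions. Both statements include Grubb's negative classes.

{\rm3)} There are elliptic operators $\Lambda^j$ of order $j\in\mathbb Z$ in the calculus, with $\Lambda^j\Lambda^{-j}=1$, which are isomorphisms $\bA^s_{p,q}\to\bA^{s-j}_{p,q}$ for all $s\in\R$, $p$ and $q$.

{\rm4)} Let $A\in\mathcal B^{0,0}$, let $\sigma_\psi(A)$ be invertible over $(x_0',0)$, and let $\xi_0'\ne0$. Then $\sigma_\partial(A)(x_0',\xi_0')$ is Fredholm on the $L_2$-spaces, and its kernel and that of its adjoint consist of Schwartz functions. If it is bijective, then $\sigma_\partial(A)^{-1}$ exists on a conic neighborhood of $(x_0',\xi_0')$ and is a boundary symbol of order and class zero.
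\end{thm}

By 2) and 3), every $A\in\mathcal B^{m,d}$ gives rise to
\begin{equation}\label{eq:tilde}
\tilde A=\Lambda^{d-m}A\Lambda^{-d}\in\mathcal B^{0,0}.
\end{equation}

\subsection{Local inverses and ellipticity}

In this subsection $1<p<\infty$, and $\|\cdot\|_s$ is the norm of $\bB^s_p$ or $B^s_p$.

\begin{defn}\label{def:loc}
An operator $A\in\mathcal B^{m,d}$ has a \emph{local inverse with loss $\delta\ge0$} at $x_0\in\partial\R^N_+$ if the following holds. There are $p$, numbers $s>s'>d-1+1/p$, a function $\varphi\in C_c^\infty$ equal to $1$ near $x_0$, and a bounded operator $B:\bB^{s-m+\delta}_p\to\bB^s_p$ such that, for all $l\in\mathbb N_0$ and $u,f\in\cS$,
\begin{align}
\|(BA-1)\varphi u\|_s&\le C_l\|\langle D'\rangle^{-2l}u\|_{s'},\label{eq:left}\\
\|\varphi(AB-1)f\|_l&\le C_l\|f\|_{s-m+\delta}.\label{eq:right}
\end{align}
For a classical pseudodifferential operator on $\R^N$ and $x_0\in\R^N$ we use the same definition with the spaces $B^s_p(\R^N)$, with $D$ in place of $D'=D_{x'}$, and without a lower bound for $s'$.
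\end{defn}

We show that a local inverse with small loss forces the symbols to be invertible. We begin with pseudodifferential operators and then turn to the boundary.

\subsubsection{Pseudodifferential systems}

Consider families of operators on $L_p(\R^\nu)$ depending on a small parameter $\hbar>0$. Write $Z\sim Z'$ if $\|Z-Z'\|=O(\hbar^\infty)$. For open $\Omega\subset\R^{2\nu}$, let $\mathfrak C(\Omega)$ consist of the families $c=c_\hbar(y,\hbar D_y)$ whose matrix-valued symbols are bounded in $C_c^\infty(\Omega)$. By $\supp c$ we mean the closure of the union of the supports of the $c_\hbar$.

These families are uniformly bounded on $L_p$ by Schur's test. The product of $c$, in either order, with an operator whose symbol is bounded in $C_b^\infty(\R^{2\nu})$ is an element of $\mathfrak C(\Omega)$ supported in the intersection of the supports, up to an operator whose kernel is $O(\hbar^\infty)$ in $\cS(\R^{2\nu})$; see \cite[Chapter 4]{Z}.

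\begin{lem}\label{lem:parity}
Let $L=\sum_{j=1}^\nu(a_jy_j+b_j\hbar D_{y_j})$ with constant $n_-\times n_+$ matrices $a_j,b_j$, and let $\Omega$ be a ball centered at $0$. Suppose that a family $T$ satisfies $\|T\|\le C\hbar^{\eps-1}$ for some $\eps>0$ and
\[
TLc\sim c,\qquad cLT\sim c\qquad\text{for all scalar }c\in\mathfrak C(\Omega).
\]
Then $n_+=n_-=0$.
\end{lem}

\begin{proof}
For a scalar $b\in\mathfrak C(\Omega)$, the family $\hbar^{-1}[L,b]$ lies in $\mathfrak C(\Omega)$. Its symbol is a linear combination of the first derivatives of the symbol of $b$.

In a {\bf first step} we show that
\begin{equation}\label{eq:psloc}
c_1Tc_2\sim0\quad\text{whenever }c_1,c_2\in\mathfrak C(\Omega)\text{ have disjoint supports.}
\end{equation}
Choose a scalar $b\in\mathfrak C(\Omega)$ with symbol $1$ near $\supp c_2$ and $0$ near $\supp c_1$. Then $bT-Tb\sim TLbT-TbLT=\hbar Tc_3T$, where $c_3=\hbar^{-1}[L,b]$. Hence
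\[
c_1Tc_2\sim c_1Tbc_2\sim-\hbar\,c_1T\,(c_3Tc_2).
\]
We have $\|\hbar c_1T\|\le C\hbar^\eps$, and the supports of $c_3$ and $c_2$ are again disjoint. Iteration gives \eqref{eq:psloc}.

In a {\bf second step} we introduce the trace. Let $\mathfrak K$ consist of the families with kernels in $\cS(\R^{2\nu})$, each seminorm being bounded by some power of $1/\hbar$. It contains $\mathfrak C(\Omega)$ and all products $c_1Tc_2$, and it is stable under products and under multiplication by $L$. Put $Ju(y)=u(-y)$ and $\str Z=\operatorname{Tr}(JZ)$ for $Z\in\mathfrak K$. Since $JL=-LJ$, cyclicity of the trace gives
\begin{equation}\label{eq:cyc}
\str(ZL)=-\str(LZ),\qquad \str(Zb)=\str(\check bZ).
\end{equation}
Here $b\in\mathfrak C(\Omega)$, and $\check b=JbJ$ has the symbol $b_\hbar(-y,-\eta)$.

If $Z\in\mathfrak K$ and $Z\sim0$, then $\str Z=O(\hbar^\infty)$. Indeed, the diagonal entry of $JZ$ at the Hermite function of index $\alpha$ is bounded by $C\|Z\|\langle\alpha\rangle^{C}$, and also by $C_l\hbar^{-C_l}\langle\alpha\rangle^{-l}$ for every $l$. It suffices to sum the geometric mean of the two bounds for one large $l$.

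In a {\bf third step} we fix a scalar $\chi\in\mathfrak C(\Omega)$ whose symbol is independent of $\hbar$ and equal to $1$ near $0$, and show that
\begin{equation}\label{eq:off}
\str(\chi Tc)=O(\hbar^\infty),\quad\str(cT\chi)=O(\hbar^\infty)
\end{equation}
for all $c\in\mathfrak C(\Omega\setminus\{0\})$ of size $n_-\times n_+$. After a partition of unity, we may assume that there is a scalar $b\in\mathfrak C(\Omega)$ with symbol $1$ near $\supp c$ and $\supp\check b\cap\supp c=\emptyset$. Modulo $O(\hbar^\infty)$, the two traces are $\str(\chi Tcb)=\str(\check b\chi Tc)$ and $\str(bcT\chi)=\str(cT\chi\check b)$. Both are $O(\hbar^\infty)$ by \eqref{eq:psloc}.

Finally, let $Z=\chi T\chi$. Then
\[
ZL\sim\chi^2I_{n_+}+\chi T[\chi,L],\qquad LZ\sim\chi^2I_{n_-}+[L,\chi]T\chi .
\]
The commutators are supported away from $0$. So \eqref{eq:cyc} and \eqref{eq:off} yield
\[
(n_++n_-)\str(\chi^2)=O(\hbar^\infty).
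\]
On the other hand, $\chi^2\sim c$ for some $c\in\mathfrak C(\Omega)$ with symbol $1$ near $0$. By stationary phase,
\[
\str c=(2\pi\hbar)^{-\nu}\iint e^{-2iy\eta/\hbar}c_\hbar(-y,\eta)\,dy\,d\eta\longrightarrow2^{-\nu}.
\]
Therefore $n_++n_-=0$.
\end{proof}

\begin{prop}\label{prop:twothirds}
Let $P$ be an $n_-\times n_+$ system of classical pseudodifferential operators of order $0$ on $\R^\nu$ whose principal symbol is the zero matrix at $(x_0,\xi_0)$, $\xi_0\neq0$. Let $\Xi$ be a scalar operator of order $0$ with symbol $1$ modulo $S^{-\infty}$ on a conic neighborhood of $(x_0,\xi_0)$. Suppose that $s\in\R$, $\delta<2/3$, and that $S:B^{s+\delta}_p\to B^s_p$ is a bounded operator for which
\begin{equation}\label{eq:micro}
(SP-1)\Xi:B^{-l}_p\to B^s_p,\qquad \Xi(PS-1):B^{s+\delta}_p\to B^l_p
\end{equation}
are bounded for all $l$. Then $n_+=n_-=0$.
\end{prop}

\begin{proof}
Assume $x_0=0$ and consider the isometry
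\[
Uv(x)=\hbar^{-\nu/p}e^{ix\xi_0/\hbar^3}v(x/\hbar)
\]
of $L_p$. It is the operator $R_s$ of \cite{LS} at the limiting exponent $\tau=1/3$. We have $U^{-1}a(x,D)U=a_\hbar(y,\hbar D_y)$, where
\begin{equation}\label{eq:scale}
a_\hbar(y,\eta)=a\big(\hbar y,\hbar^{-3}(\xi_0+\hbar\eta)\big).
\end{equation}
Choose $\theta_0\prec\theta_1$ in $C_c^\infty(\R^\nu\setminus\{0\})$, equal to $1$ near $\xi_0$, and let $\Theta_j=\theta_j(\hbar^3D)$. For every real $\mu$, the norm of $\Theta_j$ is $O(\hbar^{-3\mu})$ both from $L_p$ to $B^\mu_p$ and from $B^{-\mu}_p$ to $L_p$. Put
\[
P_\hbar=\hbar^{-1}U^{-1}P\Theta_1U,\qquad S_\hbar=\hbar\,U^{-1}\Theta_1S\Theta_1U .
\]
Then $\|S_\hbar\|\le C\hbar^{\eps-1}$ with $\eps=2-3\delta>0$.

For any pseudodifferential operator $W$, the families $(1-\Theta_1)W\Theta_0$ and $\Theta_0W(1-\Theta_1)$ are $O(\hbar^\infty)$ between any two of the spaces $B^\mu_p$. Thus \eqref{eq:micro} gives
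\begin{align*}
(\Theta_1S\Theta_1)(P\Theta_1)\,\Xi\Theta_0&\sim\Theta_1SP\,\Xi\Theta_0\sim\Xi\Theta_0,\\
\Theta_0\Xi\,(P\Theta_1)(\Theta_1S\Theta_1)&\sim\Theta_0\Xi\,PS\Theta_1\sim\Theta_0\Xi\Theta_1\sim\Theta_0\Xi .
\end{align*}
By \eqref{eq:scale}, the symbols of $U^{-1}\Xi\Theta_jU$ and $U^{-1}\Theta_0U$ are bounded in $C_b^\infty$ and equal to $1+O(\hbar^\infty)$ on compact sets. Hence $S_\hbar P_\hbar c\sim c$ and $cP_\hbar S_\hbar\sim c$ for all scalar $c\in\mathfrak C(\R^{2\nu})$.

The symbol of $\hbar P_\hbar$ is also bounded in $C^\infty_b$. By Taylor's formula, the symbol of $P_\hbar$ is $\ell+O(\hbar)$ in $C^\infty$ on compact sets, where $\ell$ is the differential of the principal symbol of $P$ at $(0,\xi_0)$. Choose $Q\in\mathfrak C(\R^{2\nu})$ so that $P_\hbar-\hbar Q$ has the symbol $\ell$ on the unit ball $\Omega$. Since $\|\hbar S_\hbar\|\to0$, we can define
\[
T=(1-\hbar S_\hbar Q)^{-1}S_\hbar=S_\hbar(1-\hbar QS_\hbar)^{-1},
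\]
and $\|T\|\le C\hbar^{\eps-1}$. For $L=\ell(y,\hbar D_y)$ and scalar $c\in\mathfrak C(\Omega)$ we obtain
\[
TLc\sim T(P_\hbar-\hbar Q)c\sim(1-\hbar S_\hbar Q)^{-1}(c-\hbar S_\hbar Qc)=c .
\]
The second formula for $T$ gives $cLT\sim c$. Now apply Lemma \ref{lem:parity}.
\end{proof}

\subsubsection{The boundary symbol, and the interior symbol away from the boundary}

\begin{prop}\label{prop:grushin}
Let $\delta<2/3$.

{\rm1)} If a classical pseudodifferential system on $\R^N$ has a local inverse with loss $\delta$ at $x_0$, then its principal symbol is invertible over $x_0$.

{\rm2)} If $A\in\mathcal B^{m,d}$ has a local inverse with loss $\delta$ at $x_0=(x_0',0)$ and $\sigma_\psi(A)$ is invertible over $x_0$, then $\sigma_\partial(A)$ is invertible over $x_0'$.
\end{prop}

\begin{proof}
We first prove 2). Define $\tilde A$ by \eqref{eq:tilde} and let
\[
\tilde B=\Lambda^dB\Lambda^{m-d}:\bB^{s-d+\delta}_p\to\bB^{s-d}_p .
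\]
Fix $\xi_0'\ne0$. Put $a=\sigma_\partial(\tilde A)(x_0',\xi_0')$, $n_+=\dim\ker a$ and $n_-=\dim\ker a^*$. By Theorem \ref{thm:bdm}.4), it suffices to show that $n_\pm=0$.

Choose a row $R_+$ of order and class zero whose symbol at $(x_0',\xi_0')$ is the orthogonal projection onto $\ker a\cong\C^{n_+}$. Choose a column $R_-$ of order zero whose symbol there is the inclusion of $\ker a^*\cong\C^{n_-}$. Then
\[
\mathcal A=\begin{pmatrix}\tilde A&R_-\\R_+&0\end{pmatrix}\in\mathcal B^{0,0}
\]
has an invertible boundary symbol on a conic neighborhood $\Gamma$ of $(x_0',\xi_0')$. Write $\equiv$ for equality of complete symbols on $\Gamma$ modulo order $-\infty$. Solving for the homogeneous components one after the other and summing asymptotically, we find a column $E_+$, a row $E_-$ of class zero, and $n_-\times n_+$ systems $P,P'$ on $\R^{N-1}$, all of order zero, with
\[
\mathcal A\binom{E_+}{P}\equiv\binom01,\qquad (E_-\ \ P')\,\mathcal A\equiv(0\ \ 1).
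\]
Evaluating $(E_-\ \ P')\mathcal A\binom{E_+}P$ in two ways shows that $P'\equiv P$. The symbol of $\mathcal A$ at $(x_0',\xi_0')$ sends $(v,0)$ to $(0,v)$ for $v\in\ker a$. So the principal symbol of $P$ vanishes there.

Take $\Xi$ as in Proposition \ref{prop:twothirds}, microsupported in $\Gamma$. We may arrange that $\Xi=\varphi_0\Xi\varphi_0$ for some $\varphi_0\in C_c^\infty(\R^{N-1})$ such that $\varphi=1$ near $\supp\varphi_0\times\{0\}$. With $\mu=s-d-1/p$, the operator $S=-R_+\tilde BR_-$ is bounded from $B^{\mu+\delta}_p$ to $B^\mu_p$, and
\begin{align*}
(SP-1)\Xi&=R_+(\tilde B\tilde A-1)E_+\Xi-R_+\tilde B\big[(\tilde AE_++R_-P)\Xi\big]+\big[(R_+E_+-1)\Xi\big],\\
\Xi(PS-1)&=\Xi E_-(\tilde A\tilde B-1)R_--\big[\Xi(E_-\tilde A+PR_+)\big]\tilde BR_-+\big[\Xi(E_-R_--1)\big].
\end{align*}
We check \eqref{eq:micro} with $\mu$ in place of $s$. The four operators in square brackets are regularizing of class zero, so only the first term in each line needs attention.

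In the first line this term is $R_+\Lambda^d(BA-1)Z$, with the column $Z=\Lambda^{-d}E_+\Xi$. The column $(1-\varphi)Z$ is regularizing. The contribution of $\varphi Z$ is controlled by \eqref{eq:left}, because $\langle D'\rangle^{-2l}Z$ is a column of order $-d-2l$.

In the second line it is $Z'(AB-1)\Lambda^{m-d}R_-$, with the row $Z'=\Xi E_-\Lambda^{d-m}$. The row $Z'(1-\varphi)\Lambda^{m-d}$ is regularizing, and it has class zero by Theorem \ref{thm:bdm}.2). So $Z'(1-\varphi)$ maps $\bB^{s-m}_p$ to every $B^l_p$. The contribution of $Z'\varphi$ is controlled by \eqref{eq:right}. Proposition \ref{prop:twothirds} now gives $n_\pm=0$.

For 1), use the same argument with $\Lambda^j=\langle D\rangle^j$ and $\mu=s-d$. Then $a$ is the principal symbol of $\tilde A$ at $(x_0,\xi_0)$, and $R_\pm$, $E_\pm$, $P$, $\Xi$ are pseudodifferential operators on $\R^N$.
\end{proof}

\subsubsection{The interior symbol at the boundary}

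Reflection in a boundary point does not preserve the half-space, and here the threshold drops to $1/2$.

\begin{prop}\label{prop:half}
Let $A\in\mathcal B^{m,d}$ satisfy $A=\psi A$ for some $\psi\in C_c^\infty$. If $A$ has a local inverse with loss $\delta<1/2$ at $x_0\in\partial\R^N_+$, then $\sigma_\psi(A)(x_0,\xi_0)$ is injective for every $\xi_0\neq0$.
\end{prop}

\begin{proof}
For small $h>0$ let $W_hv(x)=e^{ix\xi_0/h}v((x-x_0)/\sqrt h)$. If $a$ is a classical symbol of order $\mu$ with principal part $a_0$, then
\begin{equation}\label{eq:packet}
h^\mu a(x,D)W_h=W_h\big(a_0(x_0,\xi_0)+\sqrt h\,b_h(y,D_y)\big),
\end{equation}
where $\sqrt h\,b_h(y,\eta)=h^\mu a(x_0+\sqrt hy,(\xi_0+\sqrt h\eta)/h)-a_0(x_0,\xi_0)$. We have
\[
|\partial_y^\alpha\partial_\eta^\beta b_h|\le C_{\alpha\beta}\langle y\rangle\langle\eta\rangle^{C_{\alpha\beta}}.
\]
This follows from Taylor's formula if $\sqrt h|\eta|\le|\xi_0|/2$, and from $h^{-1}\le C|\eta|^2$ otherwise. So the $b_h(y,D_y)$ are equicontinuous on $\cS(\R^N)$. Taking $a=\langle\xi\rangle^{\mu\pm1}$ and interpolating, we get
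\begin{equation}\label{eq:norm}
\|W_hv\|_{B^\mu_p(\R^N)}\le Ch^{\frac N{2p}-\mu},\qquad\mu\in\R,
\end{equation}
uniformly for $v$ in bounded subsets of $\cS(\R^N)$.

Suppose that $\sigma_\psi(A)(x_0,\xi_0)$ has a nontrivial kernel. Choose $0\neq v\in C_c^\infty(\R^N_+)$ with values in it, and let $u_h=W_hv$, with boundary component zero. On $\supp u_h$ we have $x_N\ge c\sqrt h$. Pairing an arbitrary extension of $u_h|_{\R^N_+}$ with $u_h$, and using \eqref{eq:norm} in the dual space, we find that $\|u_h\|_s\ge ch^{\frac N{2p}-s}$.

All boundary values of $u_h$ vanish, so the singular Green and trace entries of $A$ act on $u_h$ through their parts of class zero. In the estimates for their symbol-kernels, each factor $y_N$ lowers the order by one. Their integral kernels $\kappa$ therefore satisfy
\[
|\partial_x^\alpha\partial_y^\beta\kappa(x,y)|\le C_{\alpha\beta}\,y_N^{-|m|-N-1-|\alpha|-|\beta|},\qquad0<y_N\le1 .
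\]
Each integration by parts against $e^{iy\xi_0/h}$ thus gains a factor $\sqrt h$, and these entries contribute $O(h^\infty)$ in $C_c^\infty$ to $Au_h$. By \eqref{eq:packet} and \eqref{eq:norm}, $\|Au_h\|_{s-m+\delta}\le Ch^{\frac N{2p}-s+\frac12-\delta}$. Since $\varphi u_h=u_h$ for small $h$, estimate \eqref{eq:left} with $l=0$ gives
\[
c\le Ch^{\frac12-\delta}+Ch^{s-s'},
\]
which is false for small $h$.
\end{proof}

\section{The cone algebra of boundary value problems}

\subsection{Function spaces}

Let $\mathbb D$ be the stretched manifold of a compact $N$-dimensional manifold with boundary and conical singularities. Near the singularities it has the form $[0,1[\,\times X$, with variables $(t,x)$, where $X$ is a compact, possibly disconnected, manifold with boundary. The stretched boundary $\mathbb B$ has the form $[0,1[\,\times\partial X$ there. We extend $t$ to a smooth positive function on $M=\mathbb D\setminus\{t=0\}$ and put $r=-\ln t$, so that $M$ has cylindrical ends. Vector bundles are omitted from the notation.

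Fix a finite atlas of $M$ whose unbounded charts are products of a half-line with charts of $X$. Fix a subordinate partition of unity $\varphi_j$ and functions $\psi_j\succ\varphi_j$ supported in the charts, all independent of $r$ for large $r$. These data define the spaces $\bA^s_{p,q}(M)$ and the Schwartz space $\cS=\cS(M)$, whose elements are pairs of sections over $M$ and $\partial M$. We set
\[
\bA^{s,\gamma}_{p,q}(\mathbb D)=t^{\gamma-N/2}\bA^s_{p,q}(M).
\]
For $1<p<\infty$, $\mathbf F^{s,\gamma}_{p,2}(\mathbb D)$ is the space $\mathcal H^{s,\gamma}_p(\mathbb D)\oplus\mathcal B_p^{s-1/p,\gamma-1/2}(\mathbb B)$ of \cite{LS}. If $\mathbb B=\emptyset$, the class plays no role and every pair $(s,p)$ counts as admissible.

\subsection{Operators}

Fix $k\ge1$. For $m\in\mathbb Z$ and $d\in\mathbb N_0$, let $C^{m,d}(\mathbb D,(\gamma,\gamma-m,k))$ be the cone algebra of \cite{SS}; see \cite[Definition 45]{LS}. In the proofs we replace an element $A$ by $t^{N/2-\gamma+m}At^{\gamma-N/2}$, which acts on the unweighted spaces over $M$, and write simply $A\in C^{m,d}$. The conormal symbol gives the parameter-dependent family
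\[
a(\tau)=\sigma_M(A)(N/2-\gamma+i\tau),\qquad\tau\in\R,
\]
on $X$, and hence a Boutet de Monvel operator $a(D_r)$ on $\R\times X$. As in \cite[Definition 46 and Remark 47]{LS}, $A$ is \emph{elliptic} if
\begin{itemize}
\item[(E1)] the interior principal symbols of $A$ and of $a(D_r)$ are invertible;
\item[(E2)] the boundary principal symbols of $A$ and of $a(D_r)$ are invertible;
\item[(E3)] $a(\tau)$ is bijective on smooth sections for every $\tau\in\R$.
\end{itemize}

We shall use the following form of the $L_2$-theory.

\begin{thm}\label{thm:L2}
Let $A\in C^{m,d}$, $d_*=\max\{d,m\}$ and $d'=\max\{d-m,0\}$.

{\rm1)} Under {\rm(E1)} and {\rm(E2)}, each $a(\tau)$ is Fredholm of index zero on smooth sections.

{\rm2)} If $A$ is elliptic, there is a $B\in C^{-m,d'}$ such that $BA-1$ and $AB-1$ are Green operators of class $d_*$ and $d'$, respectively, and $A:\bH^{d_*}(M)\to\bH^{d'}(M)$ is Fredholm.

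{\rm3)} If $A:\bH^{d_*}(M)\to\bH^{d'}(M)$ is invertible, then $A^{-1}\in C^{-m,d'}$.
\end{thm}

\begin{proof}
For $d\le\max\{m,0\}$ these are \cite[Theorem 16, Proposition 48, Theorem 61]{LS} with $p=2$. Otherwise take an elliptic order reduction $R\in C^{-d,0}$ which is an isomorphism $\bH^0(M)\to\bH^d(M)$; see \cite[Proposition 48]{LS}. By the case already known, $R^{-1}\in C^{d,d}$. The same case applies to $AR\in C^{m-d,0}$, and the assertions carry over to $A=(AR)R^{-1}$.
\end{proof}

Let $\mathcal U^{m,d}$ consist of the operators $A$ on $M$ with the following two properties. Each $\varphi_jA\psi_j$ belongs to $\mathcal B^{m,d}$ in local coordinates. Each $\varphi_jA(1-\psi_j)$ is regularizing of class $d$, with kernels all of whose derivatives are $O(\langle r-r'\rangle^{-\infty})$. Since the atlas is finite, items 1) and 2) of Theorem \ref{thm:bdm} hold for these classes.

Operator identities valid on $\cS$ persist on admissible spaces, even if $p$ or $q$ is infinite. Indeed, each such space embeds in an admissible space $\langle r\rangle\bB^{s_1}_{p_1}(M)$ with $p_1<\infty$. There $\cS$ is dense, and $\mathcal U^{m,d}$ is invariant under conjugation by $\langle r\rangle$.

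Write $V_\rho u(r,x)=u(r-\rho,x)$.

\begin{lem}\label{lem:unif}
$C^{m,d}\subset\mathcal U^{m,d}$, and Green operators of class $d$ map every $d$-admissible space into $\cS$. If $A\in C^{m,d}$ and $\psi\in C_c^\infty(\R\times X)$ is supported in a chart, then $\psi V_{-\rho}AV_\rho\psi\to\psi a(D_r)\psi$ in $\mathcal B^{m,d}$ as $\rho\to\infty$.
\end{lem}

\begin{proof}
We inspect the summands in the definition of $C^{m,d}$. The summand supported away from $t=0$ is a compactly supported Boutet de Monvel operator. Up to cut-off functions, the holomorphic Mellin term is $h(e^{-r},N/2-\gamma+iD_r)$, where $h$ is smooth up to $t=0$ with values in the parameter-dependent calculus on $X$. The parameter is the tangential covariable dual to $r$. So the local symbols are uniformly estimated, and they converge with all derivatives to those of $h(0,\cdot)$ as $r\to\infty$.

Up to cut-off functions, the $l$-th smoothing Mellin term has kernels
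\[
e^{-(l-\beta)r-\beta r'}\kappa(r-r',x,x'),\qquad0\le\beta\le l,
\]
with $\kappa$ smooth and of Schwartz class in its first variable. For $l=0$ this is the remaining part of $a(D_r)$. For $l\ge1$ its translates tend to zero.

A Green operator of class zero and its adjoint both map $L_2$ into $\cS$, so its kernels are Schwartz functions. A Green operator of class $d$ is a sum of such operators composed with normal derivatives of order at most $d$. This gives the remaining assertions.
\end{proof}

\subsection{Ellipticity and the Fredholm property}

\begin{defn}
Let $A\in C^{m,d}(\mathbb D,(\gamma,\gamma-m,k))$. A number $\delta\ge0$ is \emph{subcritical} for $A$ if one of the following holds:
\begin{itemize}
\item[(a)] $\delta<1/2$;
\item[(b)] $\delta<2/3$, and the interior principal symbols of $A$ and $a(D_r)$ are invertible over $\partial M$ and $\R\times\partial X$, respectively.
\end{itemize}
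If $\mathbb B=\emptyset$, this just means $\delta<2/3$.
\end{defn}

\begin{thm}\label{thm:fred}
Let $A\in C^{m,d}(\mathbb D,(\gamma,\gamma-m,k))$, let $(s,p)$ be $d$-admissible, $0<q\le\infty$, and let $\delta$ be subcritical. The following are equivalent:
\begin{itemize}
\item[i)] $A$ is elliptic.
\item[ii)] $A:\bA^{s,\gamma}_{p,q}(\mathbb D)\to\bA^{s-m,\gamma-m}_{p,q}(\mathbb D)$ is Fredholm.
\item[iii)] The operator in {\rm ii)} has a finite-dimensional kernel, and its range contains a subspace of finite codimension of $\bA^{s-m+\delta,\gamma-m}_{p,q}(\mathbb D)$.
\end{itemize}
In this case the kernel and the dimension of the cokernel are independent of $\bA$, $s$, $p$ and $q$.
\end{thm}

Clearly ii) implies iii). The next proposition shows that i) implies ii) and proves the last statement. The implication from iii) to i) occupies the two subsections after it.

\begin{prop}\label{prop:suff}
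Let $A\in C^{m,d}$ be elliptic and $(s,p)$ be $d$-admissible. The inclusion of $\cS$ identifies the kernel and cokernel of $A:\cS\to\cS$ with those of $A:\bA^s_{p,q}(M)\to\bA^{s-m}_{p,q}(M)$. They are finite-dimensional.
\end{prop}

\begin{proof}
We use an algebraic observation. Let $A:\mathcal X\to\mathcal Y$ and $Q:\mathcal Y\to\mathcal X$ restrict to maps between subspaces $\mathcal X_0$ and $\mathcal Y_0$. Suppose that $(QA-1)\mathcal X\subset\mathcal X_0$ and $(AQ-1)\mathcal Y\subset\mathcal Y_0$. Then $Au\in\mathcal Y_0$ implies $u\in\mathcal X_0$, and $\mathcal Y=A\mathcal X+\mathcal Y_0$. So $A$ and its restriction have the same kernel and cokernel.

If $(s,p)$ is $d_*$-admissible, we apply this to the parametrix $B$ of Theorem \ref{thm:L2}, with the subspaces $\cS$. The choice $\mathcal X=\bH^{d_*}(M)$ shows that the dimensions are finite.

It remains to treat small $s$ when $d<m$. In a boundary chart, $\Lambda^d\psi_jB\varphi_j\Lambda^{m-d}$ has order zero and boundary symbol $\varphi_j\sigma_\partial(\tilde A)^{-1}$. This symbol has class zero by Theorem \ref{thm:bdm}.4). Dropping the terms that involve boundary values, we thus obtain $Q_j\in\mathcal B^{0,0}$ with the same principal symbols. Let
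\[
Q=\sum_j\psi_j\Lambda^{-d}Q_j\Lambda^{d-m}\psi_j,
\]
where for an interior chart the summand is $\psi_jB\varphi_j$. Then $Q$ maps $\bA^{s-m}_{p,q}(M)$ to $\bA^s_{p,q}(M)$ for every $d$-admissible $(s,p)$, and its principal symbols are inverse to those of $A$.

Hence $QA-1$ and $AQ-1$ have order $-1$. They are bounded on $\bH^d(M)$ and $\bH^{d-m}(M)$, so they have class $d$ and $d-m$, respectively. By Theorem \ref{thm:bdm}.2), the observation applies with $\mathcal X_0=\bA^{s+1}_{p,q}(M)$ and $\mathcal Y_0=\bA^{s+1-m}_{p,q}(M)$. After finitely many such steps we reach a $d_*$-admissible pair.
\end{proof}

\subsection{Invertibility of the principal symbols}

In this subsection and the next we assume iii). We first construct a generalized inverse between Banach spaces.

\begin{lem}\label{lem:inverse}
For every $\delta_1>\delta$ there are a $d$-admissible pair $(s_1,p_1)$ with $1\le p_1\le\infty$ and a linear map $B:\cS\to\bB^{s_1}_{p_1}(M)$ such that
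\[
BA=1-\Pi_0,\qquad AB=1-\Pi_1\qquad\text{on }\cS .
\]
Here $\Pi_0u=\sum\langle u,\phi_i\rangle e_i$ is a finite sum with test sections $\phi_i$ and $e_i\in\bB^{s_1}_{p_1}(M)$, and $\Pi_1$ takes values in a finite-dimensional subspace of $\cS$. Both $B$ and $\Pi_1$ are bounded for the norm of $\bB^{s_1-m+\delta_1}_{p_1}(M)$ on $\cS$.
\end{lem}

\begin{proof}
Let $\mathcal X=\bA^s_{p,q}(M)$, $\mathcal Y=\bA^{s-m+\delta}_{p,q}(M)$ and $\mathcal D=\{u\in\mathcal X;\,Au\in\mathcal Y\}$. The space $\mathcal D$ is complete in the graph quasi-norm. Test sections separate distributions, so there is a projection $\Pi_0$ of the stated form onto $\ker A$.

Choose a complement of $\cS\cap A\mathcal D$ in $\cS$, and enlarge it to a complement $\mathcal W$ of $A\mathcal D$ in $\mathcal Y$. By assumption $\dim\mathcal W<\infty$. The map
\[
(\mathcal D\cap\ker\Pi_0)\oplus\mathcal W\to\mathcal Y,\qquad(u,g)\mapsto Au+g,
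\]
is a continuous bijection of quasi-Banach spaces. Its inverse $f\mapsto(Bf,\Pi_1f)$ is bounded by the open mapping theorem. The two identities hold, and $\Pi_1\cS\subset\cS\cap\mathcal W$.

For $\eps>0$ we have $\mathcal X\hookrightarrow\bB^{s-\eps}_p(M)$ and $\bB^{s-m+\delta+\eps}_p(M)\hookrightarrow\mathcal Y$. If $p\ge1$, take $p_1=p$ and $s_1=s-\eps$ with $\eps$ small.

If $p<1$, put $\beta=N/p-N$. For every $\mu$, the embedding $\bB^\mu_p(M)\hookrightarrow\bB^{\mu-\beta}_1(M)$ induces an isomorphism of the dual spaces. This follows by localization and restriction from
\[
B^\mu_p(\R^\nu)'=B^{-\mu+\nu(1/p-1)}_{\infty}(\R^\nu),\qquad0<p\le1,
\]
see \cite[Sections 2.11.2, 2.11.3]{T}. Take $p_1=1$ and $s_1=s-\eps-\beta$, which is admissible for small $\eps$. Apply the isomorphism to the functionals $\lambda\circ B$, with $\lambda$ in the unit ball of $\bB^{s_1}_1(M)'$. The Hahn--Banach theorem then gives the bound for $B$. The same argument applies to $\Pi_1$.
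\end{proof}

\begin{prop}\label{prop:E12}
Conditions {\rm(E1)} and {\rm(E2)} hold.
\end{prop}

\begin{proof}
Choose $\delta_1>\delta$ subcritical and apply Lemma \ref{lem:inverse}. Next choose $\eps>0$ and $1<p_2<\infty$ with $N|1/p_1-1/p_2|<\eps$, such that $\delta_2=\delta_1+2\eps$ is subcritical and $(s_2,p_2)=(s_1-\eps,p_2)$ is admissible. For sections supported in a fixed compact set,
\begin{equation}\label{eq:emb}
\bB^{\mu+\eps}_{p_2}\hookrightarrow\bB^\mu_{p_1}\hookrightarrow\bB^{\mu-\eps}_{p_2},\qquad\mu\in\R .
\end{equation}

Let $x_0\in M$. Take $\varphi\prec\psi$ compactly supported in a chart and equal to $1$ near $x_0$. If $x_0\notin\partial M$, let their supports avoid $\partial M$. Put $A_0=\psi A\psi$ and $B_0=\psi B\psi$. By \eqref{eq:emb}, $B_0$ extends to a bounded map $\bB^{s_2-m+\delta_2}_{p_2}\to\bB^{s_2}_{p_2}$. On $\cS$ we have
\begin{align*}
(B_0A_0-1)\varphi&=-\psi\Pi_0\varphi-\psi B(1-\psi^2)A\varphi,\\
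\varphi(A_0B_0-1)&=-\varphi\Pi_1\psi-\varphi A(1-\psi^2)B\psi .
\end{align*}
The operator $(1-\psi^2)A\varphi\langle D'\rangle^{2l}$ is regularizing of class $d$. Its kernels have compact support in the second variable and decay rapidly in the first. Like the functionals $u\mapsto\langle\varphi\langle D'\rangle^{2l}u,\phi_i\rangle$, it is therefore bounded on every admissible space, and it takes values in $\cS$. This gives \eqref{eq:left}. Since $\varphi A(1-\psi^2)$ is regularizing of class $d$, we also get \eqref{eq:right}. At interior points the same holds with $D$ in place of $D'$. So $A_0$ has a local inverse with loss $\delta_2$ at $x_0$.

Now let $x_0\in\R\times X$, and choose $\varphi\prec\psi$ on $\R\times X$ in the same way. For large $\rho$ put
\[
A_\rho=\psi V_{-\rho}AV_\rho\psi,\qquad B_\rho=\psi V_{-\rho}BV_\rho\psi .
\]
Since $A\in\mathcal U^{m,d}$, the preceding estimates hold for $A_\rho,B_\rho$ with constants independent of $\rho$. The spaces $\bB^\mu_{p_2}$ are separable and reflexive. So $B_\rho$ converges in the weak operator topology to some $B_\infty$, along a sequence $\rho\to\infty$. By Lemma \ref{lem:unif}, $A_\rho\to A_\infty=\psi a(D_r)\psi$ in operator norm on admissible spaces. The products $B_\rho A_\rho u$ and $A_\rho B_\rho f$ therefore converge weakly for $u,f\in\cS$, and \eqref{eq:left}, \eqref{eq:right} pass to the limit. Thus $A_\infty$ has a local inverse with loss $\delta_2$ at $x_0$.

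By Proposition \ref{prop:grushin}.1), the interior symbols of $A$ and $a(D_r)$ are invertible away from the boundary. In particular they are square matrices. At the boundary they are invertible by Proposition \ref{prop:half} in case (a), and by assumption in case (b). This is (E1). Proposition \ref{prop:grushin}.2) then gives (E2).
\end{proof}

\subsection{Invertibility of the conormal symbol}

\begin{prop}
Condition {\rm(E3)} holds.
\end{prop}

\begin{proof}
By Proposition \ref{prop:E12} and Theorem \ref{thm:L2}.1), it suffices to prove injectivity. Suppose that $a(\tau_0)v=0$ for a smooth pair $v\ne0$ over $X$ and $\partial X$. Fix $0\ne\chi\in C_c^\infty(\R)$ and let $u_\eps=e^{i\tau_0r}\chi(\eps r)v$ for $0<\eps<1$.

For large $\rho$ we have $\Pi_0V_\rho u_\eps=0$. Lemma \ref{lem:inverse} therefore gives, for some integer $l$,
\begin{equation}\label{eq:con}
\|V_\rho u_\eps\|_{\bB^{s_1}_{p_1}(M)}\le C\|AV_\rho u_\eps\|_{W^l_{p_1}},
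\end{equation}
where $W^l_{p_1}$ is the classical Sobolev norm on both components. All derivatives of $AV_\rho u_\eps$ are $O(\langle r-\rho\rangle^{-\infty})$, uniformly in $\rho$. By Lemma \ref{lem:unif}, the right hand side of \eqref{eq:con} thus tends to $C\|a(D_r)u_\eps\|_{W^l_{p_1}}$ as $\rho\to\infty$. Now
\[
a(D_r)u_\eps=\eps e^{i\tau_0r}g_\eps(\eps r),\qquad
\hat g_\eps(\tau)=\eps^{-1}\hat\chi(\tau)\,a(\tau_0+\eps\tau)v .
\]
Since $a(\tau_0)v=0$, the $g_\eps$ are bounded in the Schwartz space of $\R\times X$. Hence the limit is at most $C\eps^{1-1/p_1}$.

Choose a test section $\phi$, with first component supported in the interior of $X$, such that $\langle v,\phi\rangle\neq0$. The scalar product of $u_\eps$ with $e^{i\tau_0r}\chi(\eps r)\phi$ is a nonzero multiple of $\eps^{-1}$. All derivatives of the latter function are $O(\eps^{-1+1/p_1})$ in the Lebesgue space with exponent conjugate to $p_1$. So the left hand side of \eqref{eq:con} is at least $c\eps^{-1/p_1}$. For small $\eps$ this is a contradiction.
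\end{proof}

This completes the proof of Theorem \ref{thm:fred}.

\subsection{Spectral invariance}

\begin{thm}\label{thm:main}
Let $A\in C^{m,d}(\mathbb D,(\gamma,\gamma-m,k))$ with $m\in\mathbb Z$ and $d\in\mathbb N_0$. Suppose that, for one of the scales $\bA$, one $d$-admissible pair $(s,p)$, one $0<q\le\infty$ and one subcritical $\delta\ge0$,
\[
A\text{ is injective on }\bA^{s,\gamma}_{p,q}(\mathbb D)\qquad\text{and}\qquad
A\big(\bA^{s,\gamma}_{p,q}(\mathbb D)\big)\supset\bA^{s-m+\delta,\gamma-m}_{p,q}(\mathbb D).
\]
Then $A$ is elliptic and
\[
A^{-1}\in C^{-m,d'}(\mathbb D,(\gamma-m,\gamma,k)),\qquad d'=\max\{d-m,0\}.
\]
Moreover, $A:\bA^{s,\gamma}_{p,q}(\mathbb D)\to\bA^{s-m,\gamma-m}_{p,q}(\mathbb D)$ is an isomorphism for both scales, all $d$-admissible $(s,p)$ and all $q$.
\end{thm}

\begin{proof}
Theorem \ref{thm:fred} shows that $A$ is elliptic. On the given space its kernel is trivial and its range contains $\cS$. By Proposition \ref{prop:suff}, $A:\cS\to\cS$ is bijective, and so is $A$ on every admissible space. In particular $A:\bH^{d_*}(M)\to\bH^{d'}(M)$ is invertible, and Theorem \ref{thm:L2}.3) applies.
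\end{proof}

\begin{rem}
Theorem 61 of \cite{LS} is the case $\delta=0$, $\bA=\mathbf F$, $q=2$, $1<p<\infty$, $d=\max\{m,0\}$ and $d\le s\in\mathbb Z$.

In the hypothesis of Theorem \ref{thm:main}, one may replace $\bA^s_{p,q}(M)$ by any quasi-Banach space $\mathcal X$ with $\cS\subset\mathcal X\hookrightarrow\bA^s_{p,q}(M)$, since Lemma \ref{lem:inverse} uses nothing else. As a small loss is allowed, this covers unique solvability in the classical scales $C^j_b$ and $W^j_1$.
\end{rem}

\subsection{Optimality of the loss}

\begin{prop}\label{prop:sharp}
Theorems \ref{thm:fred} and \ref{thm:main} fail for $\delta=1/2$ in case {\rm(a)} and for $\delta=2/3$ in case {\rm(b)}, already for differential problems and $p=q=2$. The second failure occurs both with and without boundary.
\end{prop}

\begin{proof}
We take $M=\R\times X$, with $t=e^{-|r|}$ on the two ends. Differential boundary value problems with coefficients independent of $r$ are of Fuchs type and belong to the cone algebra. In each case we give a non-elliptic one which is injective and has the required range. It has no inverse of order $-m$ in the calculus, because principal symbols are multiplicative.

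\emph{Loss $1/2$.} Let $X=[0,1]$, and let $A\in C^{1,1}$ send $u=(u_1,u_2)$ to
\begin{gather*}
f=\big(\partial_xu_1+xD_ru_1,\ \partial_xu_2-xD_ru_2\big),\\
g=(1+\partial_r)\big((u_1-u_2)|_{x=0},\ (u_1+u_2)|_{x=1}\big).
\end{gather*}
The interior symbol vanishes at $x=0$, $\xi=0$. After Fourier transformation in $r$, the general solution of the differential equations is
\begin{align*}
u_1&=c_1e^{-\tau x^2/2}+\int_0^xe^{-\tau(x^2-y^2)/2}f_1(y)\,dy,\\
u_2&=c_2e^{-\tau(1-x^2)/2}-\int_x^1e^{-\tau(y^2-x^2)/2}f_2(y)\,dy .
\end{align*}
Let $\tau\ge0$; for $\tau<0$ interchange $u_1$ and $u_2$. Write $\|\cdot\|$ for the norm of $L_2(X)$. Both kernels are at most $e^{-\tau(x-y)^2/2}$. So the integrals are bounded by $C\langle\tau\rangle^{-1/2}\|f\|$ in $L_2$ and by $C\langle\tau\rangle^{-1/4}\|f\|$ pointwise.

The boundary conditions form a linear system for $(c_1,c_2)$ with bounded entries and determinant $1+e^{-\tau}$. It has a unique solution, and
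\[
|c_1|+|c_2|\le C\big(\langle\tau\rangle^{-1/4}\|f\|+\langle\tau\rangle^{-1}|g|\big).
\]
The two exponentials have norm $O(\langle\tau\rangle^{-1/4})$. Using the equations to estimate $\partial_xu$, we obtain
\[
\langle\tau\rangle\|u\|+\|\partial_xu\|\le C\big(\langle\tau\rangle^{1/2}\|f\|+|g|\big).
\]
By Plancherel's theorem, $A$ is injective on $\bH^1(M)$ and its range contains $\bH^{1/2}(M)=H^{1/2}(M)\oplus L_2(\partial M)$.

\emph{Loss $2/3$ without boundary.} On $\R\times\mathbb S^1$, with $\mathbb S^1=\R/2\pi\mathbb Z$, consider the non-elliptic operator
\[
L=\partial_x+\sin^2x\,D_r+i/2 .
\]
The equation $u'+(\tau\sin^2x+i/2)u=f$ has monodromy $-e^{-\pi\tau}\ne1$, so it has a unique periodic solution for every real $\tau$. For $\tau\ge1$ this solution is
\[
u(x)=\int_0^\infty\exp\Big(-\frac{iy}2-\tau\int_{x-y}^x\sin^2z\,dz\Big)f(x-y)\,dy .
\]
The inner integral is at least $(y-\sin y)/2\ge c\min\{y,y^3\}$. Hence $\|u\|\le C\langle\tau\rangle^{-1/3}\|f\|$. The same bound holds for $\tau\le-1$, by integrating in the opposite direction, and for $|\tau|\le1$ by continuity. It follows that $\langle\tau\rangle\|u\|+\|u'\|\le C\langle\tau\rangle^{2/3}\|f\|$. So $L$ is injective on $H^1$ and $L(H^1)\supset H^{2/3}$.

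\emph{Loss $2/3$ with boundary.} Let $X$ be the closed unit disc, so that $\partial M=\R\times\mathbb S^1$. The operator $L_0=\partial_x+D_r+i/2$ is an isomorphism $H^\mu(\partial M)\to H^{\mu-1}(\partial M)$ for all $\mu$. Define $A\in C^{2,1}$ by
\[
Au=\big((1-\Delta)u,\ L_0L(u|_{\partial M})\big).
\]
Its interior symbol is invertible and its boundary symbol is not. The Dirichlet problem for $1-\Delta$ has a unique solution in $H^{3/2}(M)$ for data in $L_2(M)\oplus H^1(\partial M)$. Hence $A$ is injective on $\bH^{3/2}(M)$, and its range contains
\[
H^{1/6}(M)\oplus H^{-1/3}(\partial M)=\bH^{3/2-2+2/3}(M).\qedhere
\]
\end{proof}

\end{document}
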